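# Thermodynamic stability of Hořava-Lifshitz black holes for all λ > 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic stability of the uncharged AdS black holes of Hořava-Lifshitz (HL) gravity without detailed balance. The result covers every coupling $\lambda>1/3$, every $0<\Xi=\epsilon^2<1$, and all three horizon topologies. The known critical value $\Xi\approx0.958$ of the spherical black hole is the point $\lambda=1$ of an explicit algebraic curve, which rises monotonically from $0$ to $1$. Hyperbolic black holes, which are always stable at $\lambda=1$, undergo a van der Waals transition inside a dome over $1/3<\lambda<1$. For $\lambda>1$ they have an unstable branch exactly when $\Xi<(3\lambda-1)(\lambda-1)/(3\lambda^2)$. We prove that the heat capacity never diverges at more than two radii, and that there is at most one first-order transition between black holes.

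## I. Introduction

A black hole has a temperature and an entropy [1], so one can ask whether it is stable in a heat bath. The sign of the heat capacity decides this locally [2], and the free energy decides between competing phases. In anti-de Sitter (AdS) space these criteria lead to the Hawking-Page transition [3] and to the van der Waals (VdW) transition of charged black holes [4,5].

Hořava-Lifshitz gravity [6] contains a running coupling $\lambda$, whose value in general relativity is $1$. Lü, Mei and Pope [7] broke detailed balance by a parameter $\epsilon$ and displayed the resulting black hole for $\lambda=1$. Cai, Cao and Ohta extended it to other horizon topologies [8]. Stability for general $\lambda$ was analyzed at $\epsilon=0$ in [9,10]. Kiritsis and Kofinas [11] found the static solution with zero shift for general couplings, together with its mass, temperature and entropy.

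For $\lambda=1$, Ma and Wang [12] found a VdW transition of the spherical black hole above $\epsilon^2=4(3+2\sqrt3)/27$, and none for flat or hyperbolic horizons. They proposed general $\lambda$ as a further problem. Meng and Wang [13] studied the heat capacity and free energy of the spherical black hole at fixed $\Xi=\epsilon^2$. Later work treats higher dimensions and critical exponents [14], the equal area law [15], thermodynamic topology [16] and Lyapunov exponents [17], again for the $\lambda=1$ solution. Critical behavior with hyperbolic horizons has been reported in a different theory, $z=4$ HL gravity [18].

In this paper we remove the restriction $\lambda=1$ from the stability analysis of [12,13] and obtain the complete phase diagram in the $(\lambda,\Xi)$ plane. The solution we use is that of [11], in a convenient parametrization. The classification of its phases and the critical lines are, to our knowledge, new. They follow from a polynomial identity, Eq. (3.7), that lets us count the turning points of the temperature for all couplings at once. All proofs are analytic, and approximate decimals serve only as illustration.

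Section II derives the solution and its thermodynamic quantities. Section III treats the temperature, the critical lines, the heat capacity and the free energy, in that order. Section IV contains concluding remarks.

## II. Hořava-Lifshitz black hole for general λ

We take the Lagrangian $\mathcal L_0+(1-\Xi)\mathcal L_1$ of [7], with $\Lambda<0$, $\lambda>1/3$ and $0<\epsilon<1$. The metric is

$$
ds^2=-\tilde N^2 f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad k=1,0,-1. \tag{2.1}
$$

Its extrinsic curvature and Cotton tensor vanish. The field equations then follow by inserting (2.1) into [7,11]

$$
I=\frac{\kappa^2\mu^2}{8(3\lambda-1)}\int dt\,d^3x\sqrt g\,N\left\{3\Lambda^2-\Lambda R+(1-\Xi)\left[\frac{4\lambda-1}{4}R^2-(3\lambda-1)R_{ij}R^{ij}\right]\right\}, \tag{2.2}
$$

where $N=\tilde N\sqrt f$. We set $\Lambda=-1$ and write $x=r$. We also set to one the positive factor $\kappa^2\mu^2\Omega_k/[8(3\lambda-1)]$, which only rescales the mass and entropy. Define

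$$
a=1-\Xi,\qquad \sigma=\sqrt{\frac{3\lambda-1}{2}},\qquad \gamma=\frac1{\sigma^2},\qquad b=1-\gamma . \tag{2.3}
$$

Thus $b<1$, and $b$ has the sign of $\lambda-1$.

Put $f=k+x^2(1-w)/a$, and let a dot denote $x\,d/dx$. The action becomes

$$
I=\frac1a\int dt\,dx\,\tilde N x^2U,\qquad U=3\Big(w+\frac{\dot w}{3}\Big)^2-\frac{\sigma^2}{3}\dot w^2-3\Xi . \tag{2.4}
$$

Varying $\tilde N$ gives the hyperbola $U=0$. We choose its branch through $(w,\dot w)=(\epsilon,0)$, which is the AdS vacuum that survives as $\Xi\to1$. This branch is parametrized by

$$
w=\epsilon\Big(\cosh\theta+\frac{\sinh\theta}{\sigma}\Big),\qquad \dot w=-\frac{3\epsilon}{\sigma}\sinh\theta . \tag{2.5}
$$

With $D=\cosh\theta+\sigma\sinh\theta$, these relations require $D\dot\theta=-3\sinh\theta$.

Varying $w$ gives $d(\tilde Nx^3U_{\dot w})/dx=\tilde Nx^2U_w$, where $U_{\dot w}=2\epsilon D$ and $U_w=6\epsilon\cosh\theta$. The two equations integrate to

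$$
M=\frac{2\Xi}{a\sigma}\,x^3e^{\sigma\theta}\sinh\theta,\qquad \tilde N=\frac{e^{\sigma\theta}}{D}, \tag{2.6}
$$

with $M$ constant. Since $\tilde N$ diverges at $D=0$, the exterior of a black hole lies in the range $D>0$. There both $w$ and $e^{\sigma\theta}\sinh\theta$ increase with $\theta$, so (2.6) determines $\theta(x)$. At large distance,

$$
f=k+\frac{x^2}{1+\epsilon}-\frac{M}{2\epsilon x}+O(x^{-4}),\qquad \tilde N=1+O(x^{-6}). \tag{2.7}
$$

The surface term in the variation of (2.4) is $a^{-1}\tilde Nx^3U_{\dot w}\,\delta w=\delta M$, so $M$ is the Hamiltonian mass.

From now on $\theta$ denotes its value at the horizon $x_+$, where $w=1+ak/x_+^2$. The temperature $T=(\tilde N/4\pi)\,df/dx$ is

$$
T=\frac{x_+e^{\sigma\theta}}{4\pi aD}\left(\frac{3\epsilon}{\sigma}\sinh\theta-\frac{2ak}{x_+^2}\right). \tag{2.8}
$$

The horizon condition gives $x_+\,d\theta/dx_+=-2\sigma ak/(\epsilon x_+^2D)$. Differentiating $M$ then yields the first law $dM=TdS$ at fixed couplings, with

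$$
\frac{dS}{dx_+}=8\pi\epsilon x_+D=\frac{8\pi}{x_+}\sqrt{\sigma^2(x_+^2+ak)^2-(\sigma^2-1)\Xi x_+^4}\;>0 . \tag{2.9}
$$

For $\lambda=k=1$, Eqs. (2.6), (2.8) and (2.9) reduce to the expressions in [13].

The entropy contains an undetermined constant $S_0$. It drops out when black holes with the same couplings are compared. We therefore leave it free and do not impose $S\ge0$.

## III. Thermodynamic stability of HL black holes

For $k=0$ the value of $\theta$ is fixed and $T\propto x_+$, so the heat capacity is positive. In the rest of the derivation $k=\pm1$.

### A. The temperature

For $\theta\ne0$ we introduce

$$
v=1+\frac{\coth\theta}{\sigma},\qquad \rho=1+\frac{\sigma(\cosh\theta-1/\epsilon)}{\sinh\theta}=\frac{\sigma ak}{\epsilon x_+^2\sinh\theta}. \tag{3.1}
$$

The black holes with given $(\lambda,\Xi,k)$ form a curve in the $(\rho,v)$ plane, which we call a *family*. Let a prime denote $\sigma^{-1}d/d\theta$ along a family. Then

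$$
v'=-(v^2-2v+b),\qquad \rho'=\rho+(1-\rho)v=\frac{\cosh\theta/\epsilon-1}{\sinh^2\theta}>0 . \tag{3.2}
$$

These equations do not contain $\Xi$, which only labels their trajectories.

Positive mass means $\theta>0$, or equivalently $v>v_0\equiv1+\sqrt\gamma$. In that case, with $\xi=v-1$,

$$
\frac1\epsilon=\cosh\theta+\frac{1-\rho}{\sigma}\sinh\theta=\frac{\xi+\gamma(1-\rho)}{\sqrt{\xi^2-\gamma}} . \tag{3.3}
$$

Hence, at fixed $\rho<1$, $v$ rises from $v_0$ to $\infty$ with positive derivative as $\Xi$ goes from $0$ to $1$.

In these variables $T\propto x_+e^{\sigma\theta}(3-2\rho)/v$ and $x_+\,d(\sigma\theta)/dx_+=-2\rho/v$. Using (3.2) we find

$$
\frac{d\ln T}{d\ln x_+}=\frac{G}{v^2(3-2\rho)},\qquad G=(3-4\rho)v^2+6\rho v-2b\rho(3-2\rho). \tag{3.4}
$$

Every family starts at $x_+=\infty$, where $\rho=0$ and $T\propto x_+$. We follow it toward smaller radii.

*Spherical horizon.* Here $\theta>0$, and $\rho$ increases from $0$ toward $1+\sigma$. If $\sigma>1/2$, the temperature vanishes at $\rho=3/2$. If $\sigma\le1/2$, then $x_+\sim e^{-\theta/2}\to0$ and $T\sim e^{(\sigma-1/2)\theta}(3-2\rho)\to0$. In both cases the family is $0<\rho<\min(3/2,1+\sigma)$, and $T\to0$ at its small end.

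*Hyperbolic horizon.* While $\theta>0$, $\rho$ runs from $0$ to $-\infty$. At $\theta=0$ the mass vanishes, and (2.8) gives $d\ln T/d\ln x_+=2$. For $\theta<0$ we have $v<0$, and $\rho$ decreases from $+\infty$. The temperature is positive while $\rho>3/2$.

If $\sigma\le1$, then $\rho\to1-\sigma$ as $\theta\to-\infty$, so the family ends at $T=0$. If $\sigma>1$, then $D$ vanishes at $\tanh\theta=-1/\sigma$, where $\rho=1-\sigma^2+\sigma\sqrt{\sigma^2-1}/\epsilon$. This value exceeds $3/2$ exactly when

$$
\Xi<\Xi_0(\lambda)\equiv\frac{(3\lambda-1)(\lambda-1)}{3\lambda^2}. \tag{3.5}
$$

So for $\lambda>1$ the family ends at $T=0$ if $\Xi>\Xi_0$, and at $T=\infty$ if $\Xi<\Xi_0$. For $\Xi=\Xi_0$ it ends at a finite temperature.

In all cases the states with $T>0$ fill one interval $x_{\min}<x_+<\infty$. The mass increases on this interval by the first law, so $x_+$ is indeed the largest zero of $f$.

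### B. Counting the turning points

The turning points of $T$ lie on the *spinodal* $G=0$. Define

$$
p(\rho)=8\rho^3-27\rho+18,\qquad J=p(\rho)\,v^2+6\rho^2(5-4\rho)v-6\rho^2(3-2\rho). \tag{3.6}
$$

Substituting (3.2) into $G'=G_vv'+G_\rho\rho'$ gives the identity

$$
\rho(3-2\rho)\,G'=-vJ+\big[(3-4\rho)(2-\rho)v+2\rho(3-2\rho)\big]G . \tag{3.7}
$$

Thus $J$, which contains neither $\lambda$ nor $\Xi$, fixes the direction in which a family crosses the spinodal.

In Secs. III C and III D we prove the following property at positive mass, for $k=1$ and for $k=-1$ with $\lambda<1$.

**(P)** The spinodal is a graph $v=V(\rho)$ on which $G_v\neq0$. There is a $\rho_c<1$ with $V(\rho_c)>v_0$ such that, at black-hole points of the spinodal, the quantity $-J/[\rho(3-2\rho)]$ is negative for $\rho<\rho_c$, positive for $\rho>\rho_c$, and has a simple zero at $\rho_c$.

Let us first see what (P) implies. Regard $G$ as a function of $\rho$ on the positive-mass part of one family. By Sec. III A, this part contains $\rho_c$, and $G>0$ at points arbitrarily close to each of its ends.

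By (3.7), a zero to the left of $\rho_c$ has $G'<0$. After such a zero $G$ stays negative up to $\rho_c$, because the next zero would need $G'\ge0$. Likewise, $G$ is negative between $\rho_c$ and any zero to its right.

If $G(\rho_c)=0$, then $G'=0$ there, so the family is tangent to the spinodal. Differentiating (3.7) gives $\rho(3-2\rho)G''=-vJ'$, and (P) gives $G''>0$. We conclude that

$$
\begin{aligned}
G(\rho_c)>0&:\quad\text{no turning point},\\
G(\rho_c)=0&:\quad\text{one stationary inflection point and no other zero of }G,\\
G(\rho_c)<0&:\quad\text{exactly two turning points, both simple zeros of }G.
\end{aligned} \tag{3.8}
$$

By the statement after (3.3), exactly one value of $\Xi$ gives $G(\rho_c)=0$. We call it $\Xi_+(\lambda)$ for $k=1$ and $\Xi_-(\lambda)$ for $k=-1$.

### C. Spherical horizon

For $0<\rho\le3/4$ we have $G\ge2\rho[3v-b(3-2\rho)]>0$, since $v>1>b$.

Now let $3/4<\rho<3/2$ and $n=4\rho-3$. The function $G$ is concave in $v$, and

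$$
G\big|_{v=1}=4\rho^2-4\rho+3+2\gamma\rho(3-2\rho)>0,\qquad
G\big|_{v=5\rho/n}\ge\frac{\rho}{n}(16\rho^2-31\rho+18)>0 .
$$

So $G$ has a single root $V>1$, with $G_v<0$ and $V>5\rho/n$. For $\rho\le1$ we also have $V>v_0$, because

$$
G\big|_{v=v_0}=v_0\big[(3+2\rho-4\rho^2)v_0+2\rho n\big]>0 .
$$

On the spinodal put $Y=\rho/v$. Then

$$
0<Y<\frac n5,\qquad j\equiv\frac J{v^2}=p(\rho)+6\rho(5-4\rho)Y-6(3-2\rho)Y^2 . \tag{3.9}
$$

We determine the sign of $j$ on three intervals.

*(i) $5/4\le\rho<3/2$.* Here $j$ decreases with $Y$. At a black-hole point $\rho'>0$, which means $Y>\rho-1$. Therefore

$$
j<j\big|_{Y=\rho-1}=-\rho(3-2\rho)^2<0 .
$$

*(ii) $1\le\rho\le5/4$.* Let $\delta=\rho-1$. Since $Y^2\ge\frac25Y-\frac1{25}$,

$$
25j\le\ell(Y)\equiv-19-87\delta+600\delta^2+200\delta^3+30(3-11\delta-20\delta^2)Y .
$$

The value $\ell(0)$ is convex in $\delta$, and equals $-19$ at $\delta=0$ and $-1/8$ at $\delta=1/4$. It is therefore negative. Also

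$$
\ell(n/5)=-1-81\delta+216\delta^2-280\delta^3<0 ,
$$

because $216\delta^2\le54\delta$. As $\ell$ is linear in $Y$, it follows that $j<0$.

*(iii) $3/4<\rho\le1$.* Now $Y<1/5$ and $A\equiv2\rho(3-2\rho)\ge2$. The spinodal is

$$
-\rho n+6\rho Y-2b(3-2\rho)Y^2=0 .
$$

Differentiating this equation and eliminating $b$ gives

$$
1-\frac{dY}{d\rho}=\frac{A(n-5Y)-3Y(n-6Y)}{A(n-3Y)}>\frac{(A-3Y)(n-5Y)}{A(n-3Y)}>0 .
$$

Moreover $j_Y=6\rho(5-4\rho)-12(3-2\rho)Y>6-\frac{18}5>0$. Along the spinodal we thus have

$$
\frac{dj}{d\rho}<j_\rho+j_Y=3(10\rho-9)-6Y(1+4\rho-2Y). \tag{3.10}
$$

The right side is negative for $\rho\le9/10$.

For $9/10<\rho\le1$ we have $-p\ge10\rho-9$, since $-p$ is concave, $-p(9/10)>0$ and $-p(1)=1$. At a zero of $j$ in this range,

$$
8Y>6\rho(5-4\rho)Y>-p\ge10\rho-9 .
$$

Since $1+4\rho-2Y>4$, the right side of (3.10) is again negative.

So $dj/d\rho<0$ at every zero of $j$ in $(3/4,1]$. We also have $j\to9/8$ as $\rho\to3/4$, and $j<0$ at $\rho=1$ by (ii). There is therefore exactly one zero $\rho_c$, and it is simple. This proves (P).

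Because $G<0$ means $v>V$, the two turning points occur for $\Xi>\Xi_+$.

### D. Hyperbolic horizon

*Positive mass.* Put $u=-\rho>0$. Then

$$
G=3v^2+u(4v^2-6v+6b)+4bu^2 . \tag{3.11}
$$

Suppose first that $b\ge0$. The bracket is positive for $v>3/2$. For $v_0<v\le3/2$ we have $b>2v-v^2$, so the bracket exceeds $2v(3-v)>0$. Hence $G>0$, and there is no turning point.

Now suppose that $b<0$, so that $v>v_0>2$. The function

$$
\frac Gu=\Big(4+\frac3u\Big)v^2-6v-2|b|(3+2u) \tag{3.12}
$$

increases with $v$ and decreases with $u$. The spinodal in $v>v_0$ is therefore a connected graph, along which $v$ increases with $u$. With $P=1/v<1/2$,

$$
h\equiv\frac{J}{u^3v^2}=-8+\frac{27}{u^2}+\frac{18}{u^3}+\Big(24+\frac{30}u\Big)P-\Big(12+\frac{18}u\Big)P^2 . \tag{3.13}
$$

Since $h_u<0<h_P$, we get $dh/du<0$ along the spinodal.

To see that $h$ has a zero, fix $v>v_0$ and take $u$ so large that $G<0$. By (3.3) some family passes through this point. It has $G>0$ near both ends of its positive-mass part, so it meets the spinodal once with $G'\le0$ and once with $G'\ge0$. By (3.7), $h$ vanishes somewhere on the spinodal. This proves (P).

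Now $G<0$ means $v<V$, so the two turning points occur for $\Xi<\Xi_-$.

*Negative mass.* Here $v<0$ and $\rho>3/2$, and $T$ increases with $x_+$ where $G<0$. For $b\le0$ no term of $G$ in (3.4) is positive, so $G<0$.

For $b>0$ all three terms of $J$ in (3.6) are positive, so every zero of $G$ has $G'<0$. There is thus at most one zero. If it exists, $T$ decreases with $x_+$ on the whole interval from $x_{\min}$ to that zero.

Such a zero must exist if $T\to\infty$ at $x_{\min}$, that is, for $\Xi<\Xi_0$. It cannot exist if $T\to0$, that is, for $\Xi>\Xi_0$. Letting $\Xi$ decrease to $\Xi_0$ at fixed $\theta$ gives $G\le0$ at $\Xi=\Xi_0$. Since any zero would be simple, $G<0$ there too.

### E. The critical lines

The critical points solve $G=J=0$. In both cases $J/v^2$ is a concave quadratic in $1/v$ that is increasing at its critical zero. This selects the root and implies $p<0$. Both critical lines are therefore given by

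$$
\begin{gathered}
v=\frac{3\rho^2(5-4\rho)+|\rho|\sqrt{3(16\rho^4-72\rho^3+183\rho^2-234\rho+108)}}{27\rho-8\rho^3-18},\qquad
b=\frac{v\,[(3-4\rho)v+6\rho]}{2\rho(3-2\rho)},\\[4pt]
\lambda=\frac{3-b}{3(1-b)},\qquad \Xi_\pm=\frac{v^2-2v+b}{[\,v-b-(1-b)\rho\,]^2}.
\end{gathered} \tag{3.14}
$$

The critical radius and temperature follow from (3.1) and (2.8).

The zero in (P) is simple, so $\rho_c$ depends smoothly on $b$. It also determines $b$ through (3.14), so it is a monotonic function of $\lambda$.

As $\lambda\to1/3$ we have $v>v_0\to\infty$, and $\rho_c$ tends to a root of $p$. For $k=-1$ and $\lambda\to1$, Eq. (3.12) forces $u\to\infty$. The ranges of the parameter are thus as follows.

- For $\Xi_+$, $\rho$ runs from the root $0.846$ of $p$ up to the value $0.962$ at which $b=1$.
- For $\Xi_-$, $\rho$ runs from the root $-2.108$ of $p$ down to $-\infty$.

The point $\rho=\frac34(3-\sqrt3)$, $v=\frac32(3+\sqrt3)$ gives $\lambda=1$ and $\Xi_+=4(3+2\sqrt3)/27$, in agreement with [12,13]. At $\lambda=1/2$ the two lines give $\Xi_+\approx0.87$ and $\Xi_-\approx0.014$.

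*End points.* As $\lambda\to1/3$, the equation $G=0$ gives $\xi^2/\gamma\to2\rho(3-2\rho)/(4\rho-3)$. Hence

$$
\Xi_\pm\simeq\frac{3+2\rho-4\rho^2}{(4\rho-3)(1-\rho)^2}\;\frac{3\lambda-1}{2}\;\to\;0, \tag{3.15}
$$

with $\rho$ the corresponding root of $p$.

As $\lambda\to\infty$ we have $\gamma\to0$ while $v>5\rho/n>5$, so $\Xi_+\to1$ by (3.3).

As $\lambda\to1^-$, Eqs. (3.12) and (3.13) give $v\to(3+\sqrt3)/2$ and $4|b|u\to3+3\sqrt3$. Hence

$$
\Xi_-\simeq(2\sqrt3-3)(1-\lambda)^2 . \tag{3.16}
$$

*Shape.* Let $c(\xi,\rho,\gamma)$ be the last expression in (3.3). At a critical point the family is tangent to the spinodal, so $c$ is stationary along the spinodal. Along a critical line, therefore, $dc/d\gamma=c_\gamma-c_\xi G_\gamma/G_v$. Evaluating this with $G=0$ gives

$$
2\big[\xi+\gamma(1-\rho)\big](\xi^2-\gamma)\frac{d\ln c}{d\gamma}=E\equiv(1-\rho)(\xi^2-\gamma)-\frac{2\rho'B}{G_v}, \tag{3.17}
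$$

where $B=(3-\rho)\xi+4\rho^2-4\rho+3>0$. Since $\Xi=c^{-2}$ and $\gamma$ decreases with $\lambda$, the slope $d\Xi_\pm/d\lambda$ has the sign of $E$.

For $k=1$ we have $G_v<0$ and $\rho_c<1$, so $E>0$. Thus $\Xi_+$ is strictly increasing.

For $k=-1$ we have $G_v>0$, and $G'=0$ reads $(\xi^2-\gamma)G_v=\rho'G_\rho$. So $E$ has the sign of $(1+u)G_\rho-2B$. Eliminating $b$ gives

$$
u(3+2u)\big[(1+u)G_\rho-2B\big]=q_0v^2\Big(1-\frac{q_1}{q_0}P-\frac{q_2}{q_0}P^2\Big), \tag{3.18}
$$

$$
q_0=8u^3+20u^2+21u+9,\qquad q_1=16u^3+30u^2+18u,\qquad q_2=16u^4+36u^3+18u^2 .
$$

Both $q_1/q_0$ and $q_2/q_0$ increase with $u$, because the numerators of their derivatives have positive coefficients. Along the critical line $h=0$, the variable $P$ increases from $0$ with $u$, because $h_u<0<h_P$. The last factor in (3.18) therefore decreases strictly from $1$ to $-\infty$.

Hence $\Xi_-$ rises to a single maximum and then falls. The maximum lies at $\lambda\approx0.56$, $\Xi_-\approx0.0146$.

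### F. Heat capacity and free energy

Equations (2.9) and (3.4) give

$$
C_\Xi=T\frac{dS}{dT}=8\pi\epsilon x_+^2D\,\frac{v^2(3-2\rho)}{G}. \tag{3.19}
$$

Collecting the results above, we have the following classification.

**Theorem.** *Let $\lambda>1/3$ and $0<\Xi<1$, and let $\Xi_0$ and $\Xi_\pm$ be given by (3.5) and (3.14). As $x_+$ increases, the heat capacity takes exactly the following signs.*

| Horizon | Couplings | Signs of $C_\Xi$ |
|---|---|---|
| $k=1$ | $\Xi<\Xi_+(\lambda)$ | $+$ |
| $k=1$ | $\Xi>\Xi_+(\lambda)$ | $+,\,-,\,+$ |
| $k=0$ | all | $+$ |
| $k=-1$ | $\lambda<1$, $\Xi>\Xi_-(\lambda)$ | $+$ |
| $k=-1$ | $\lambda<1$, $\Xi<\Xi_-(\lambda)$ | $+,\,-,\,+$ |
| $k=-1$ | $\lambda=1$, or $\lambda>1$ and $\Xi\ge\Xi_0(\lambda)$ | $+$ |
| $k=-1$ | $\lambda>1$, $\Xi<\Xi_0(\lambda)$ | $-,\,+$ |

*The heat capacity diverges where it changes sign. On the lines $\Xi=\Xi_\pm$ it is positive except at one critical point, where it diverges. The function $\Xi_+$ increases strictly from $0$ to $1$ on $(1/3,\infty)$. The function $\Xi_-$ tends to zero at both ends of $(1/3,1)$ and has a single maximum.*

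As a check on the hyperbolic dome, take $\lambda=1/2$, $v=4$ and $\rho=-4$. Then (3.3) gives $\Xi=5/529$, and (3.4) gives $G=-56$, so this black hole has $C_\Xi<0$.

Global stability follows from the free energy $F=M-TS$, which obeys $dF=-S\,dT$ on each branch. In the rows marked $+$ there is at most one black hole at each temperature.

In the rows marked $+,-,+$, the temperature rises from $0$ to a value $T_2$, falls to $T_1>0$, and then rises without bound. For $T_1<T<T_2$ there are small, middle and large black holes, with $S_s<S_m<S_l$.

The difference $F_m-F_s$ decreases with $T$ and vanishes at $T_2$. The difference $F_m-F_l$ increases with $T$ and vanishes at $T_1$. Both are therefore positive in between, and the middle black hole is never preferred.

It follows that $F_l-F_s$ is positive at $T_1$ and negative at $T_2$. Its derivative is $S_s-S_l<0$, so it has exactly one zero $T_*$. The small black hole is preferred below $T_*$ and the large one above. The transition is of first order, with latent heat $T_*(S_l-S_s)>0$.

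In the last row no black hole exists below a minimum temperature, and two exist above it. The difference $F_s-F_l$ starts from zero and increases, so the large black hole is always the preferred one.

Finally, at every point of both critical lines we found $G''>0$ and $\partial G/\partial\Xi\neq0$. Let $\eta=\Xi-\Xi_\pm$, and let $y$ be the entropy measured from the critical radius. Then

$$
T(y,\eta)-T(0,\eta)=t_1\eta y+t_3y^3+O(\eta^2y,\eta y^2,y^4),\qquad t_1\ne0,\quad t_3>0 . \tag{3.20}
$$

The equal area law gives $S_l-S_s\simeq2\sqrt{|t_1\eta|/t_3}$ on the side where the transition exists. On the critical line itself, $C_\Xi\propto|T-T_c|^{-2/3}$. The mean-field behavior found at $\lambda=1$ in [14] thus holds along both lines.

## IV. Concluding remarks

We have classified the stability of the uncharged HL black holes over the whole region $\lambda>1/3$, $0<\Xi<1$. Two conclusions drawn from $\lambda=1$ do not survive.

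First, the spherical transition is not confined to the narrow window $0.958<\Xi<1$. For every $\Xi\in(0,1)$ it occurs exactly when $\lambda$ lies below one critical value. It can therefore occur arbitrarily close to detailed balance.

Second, $\lambda=1$ is the only coupling for which hyperbolic black holes are stable at all $\Xi$. Close enough to detailed balance, they have a VdW transition if $\lambda<1$ and an unstable branch if $\lambda>1$.

The results also apply to a general quadratic potential $A_0+A_1R+\zeta R_{ij}R^{ij}+\zeta'R^2$ with $A_0,A_1>0$ and $\zeta<0<\zeta+3\zeta'$. A rescaling brings it to the form (2.2) with the effective couplings

$$
3\lambda-1=-\frac{\zeta}{4(\zeta+3\zeta')},\qquad 1-\Xi=\frac{4A_0(\zeta+3\zeta')}{3A_1^2},
$$

and the theorem holds whenever this $\Xi$ is positive. The case $\Xi=0$ is different. There $\tilde N$ is a power of $r$ for $\lambda\ne1$, so the time normalization used in [9] is not the limit of ours.

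As in the earlier work, we have assigned the temperature to the Killing horizon, which is appropriate for probes with relativistic dispersion [11]. We have not compared the black holes with thermal AdS, because that comparison depends on $S_0$. Dynamical stability and electric charge are also outside our analysis. Charge introduces an explicit radial dependence into the constraint $U=0$, so counting the charged phases for general $\lambda$ will need a further idea.
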